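# The Boardman–Vogt tensor product of linear and spectral operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation defining the Boardman–Vogt tensor product needs a cartesian base of enrichment, and cannot be written down for operads in chain complexes or spectra. We show that the tensor product exists there nonetheless. For spectral or rational dg operads $P$ and $Q$, the homotopy coherent $P$-algebra objects in $Q$-algebras are the algebras for an operad $P\circledast Q$. When $P$ and $Q$ are reduced, the bar construction of $P\circledast Q$ is the Hadamard product of their bar constructions. Over any stable base we obtain a closed symmetric monoidal structure on reduced operads, with the spectral Lie operad as unit, and we extend the tensor product to bimodules. In characteristic zero it is a derived form of Manin's black product. For example, pre-Lie algebra objects in rational associative dg algebras are dendriform dg algebras.

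## 1. Introduction

### Context, aims and motivation

Two algebraic structures on an object commute when the operations of each are homomorphisms for the other. Freyd [Fr] showed that commuting pairs are the models of a tensor product of algebraic theories. Boardman and Vogt [BV] found that operads of sets or spaces are closed under this product. In terms of the tensor product of presentable categories, their construction satisfies
$$\mathrm{Alg}_{P\otimes Q}\simeq \mathrm{Alg}_P\otimes\mathrm{Alg}_Q. \tag{1.1}$$
The right-hand side is the category of models of the theory of $P$-algebras in the category of $Q$-algebras. Dwyer and Hess [DH] extended the product to bimodules. Gambino, Garner and Vasilakopoulou [GGV] obtained both constructions, for coloured enriched operads, from a general theory of monads in double categories.

These results on operads assume that the base is cartesian. Indeed, the interchange relation between $p(q,\dots,q)$ and $q(p,\dots,p)$ uses each operation several times. This excludes operads in vector spaces, chain complexes and spectra.

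The right-hand side of (1.1) still makes sense for such operads, but at first it looks uninteresting. Suppose that a set carries two commuting structures of non-unital ring. The two additions agree, and either product satisfies
$$xy=(x+0)(0+y)=x0+0y=0.$$
Only an abelian group survives. In homotopy theory, however, the ways in which the products vanish are further data, and they give operations of higher degree.

Our goal is to show that these operations form an operad, and to compute it. Table 1 compares the outcome with the cartesian theory.

| Base | Cartesian | Stable |
|---|---|---|
| Algebras for the product | $\mathrm{Alg}_P\otimes\mathrm{Alg}_Q$ | $\mathrm{Alg}_P\otimes\mathrm{Alg}_Q$ |
| Product on generators of free bimodules | arithmetic | Hadamard |
| Unit | trivial operad | spectral Lie operad |

*Table 1. Commuting tensor products of operads.*

### Main results

From now on, categories are $\infty$-categories. A *stable base* is a stable presentably symmetric monoidal category $\mathcal V$. It is *idempotent* if multiplication $\mathcal V\otimes\mathcal V\to\mathcal V$ is an equivalence. Spectra, the derived category of $\mathbb Q$, and $K(n)$- or $T(n)$-local spectra are compactly generated idempotent examples.

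A one-coloured operad is *reduced* if $P(0)=0$ and $P(1)=\mathbf 1$. We write $B$ for the bar construction and $(C\otimes_H D)(n)=C(n)\otimes D(n)$ for the Hadamard product.

**Theorem A.** *Let $\mathcal V$ be a compactly generated idempotent stable base. For any coloured $\mathcal V$-operads $P$ and $Q$ there is a coloured $\mathcal V$-operad $P\circledast Q$ and an equivalence*
$$\mathrm{Alg}_{P\circledast Q}(\mathcal V)\simeq\mathrm{Alg}_P(\mathcal V)\otimes\mathrm{Alg}_Q(\mathcal V)$$
*compatible with the forgetful functors. If $P$ and $Q$ are reduced, so is $P\circledast Q$, and there is an equivalence of cooperads*
$$B(P\circledast Q)\simeq BP\otimes_H BQ.$$

Theorem 5.3.1 gives a version for reduced operads that does not need idempotence. The monoidal structure exists over every stable base.

**Theorem B.** *For any stable base $\mathcal V$, reduced $\mathcal V$-operads form a closed symmetric monoidal category under $\circledast$, and $B$ carries this structure to the Hadamard product. The unit is the spectral Lie operad. The internal hom satisfies $[P,R](n)\simeq\underline{\mathrm{Hom}}(BP(n),R(n))$.*

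Theorem 6.2.1 extends $\circledast$ to bimodules and provides interchange maps like those of [GGV]. Our main application concerns Manin's black product $\bullet$ of quadratic operads [GK, Va], which is defined by generators and relations. Write $\Lambda$ for the operadic suspension that raises the degree of binary operations by one.

**Theorem C.** *Let $P$ and $Q$ be finitely generated binary Koszul operads over a field of characteristic zero. Then $\Lambda^{-1}(P\circledast Q)$ is connective, and its homology in degree zero is $P\bullet Q$. Its higher homology vanishes if and only if $P^!\otimes_HQ^!$ is a binary quadratic Koszul operad.*

Thus the Boardman–Vogt product and the black product arise from the same universal problem.

Of course, one can transport the Hadamard product across Koszul duality by fiat. What is new, to our knowledge, is that the operad so obtained satisfies (1.1). The closest earlier results are the following.

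- Bremner and Dotsenko [BD] described the homology of Boardman–Vogt products of free operads of sets by the arithmetic product.
- Robert-Nicoud [RN] constructed homotopy versions of the structures that Manin products place on tensor products of algebras.
- Blans and Heuts [BH] constructed a smash product of spectral Lie algebras for which the free algebra and indecomposables functors are monoidal. Our multimorphisms impose the latter condition on functors between algebras over different operads.

### Technical aspects

We take from [GGV] the plan of constructing a multicategory and then proving it representable. We regard an operad as a monad defined naturally on all $\mathcal V$-algebras $\mathcal W$. Theorem A then rests on two observations.

First, in the stable setting base change in $\mathcal W$ preserves finite limits. It therefore commutes with taking models of a finite limit theory, and this forces the tensor product of two theories to be an operad. Secondly, the bar construction has a universal property that can be tested on functors of two variables. A calculation with natural transformations between tensor powers then identifies it. No interchange relation is ever written down.

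The description of Koszul duals by coendomorphisms is taken from [BCN]; see [HA, §6.2] and [BB2] for its role in functor calculus.

### Outline

Section 2 fixes the framework. Section 3 characterises the Hadamard product of cooperads by a universal property. Sections 4 and 5 prove Theorems B and A respectively. Section 6 treats bimodules, and Section 7 contains the applications.

## 2. Operads and bar constructions

### 2.1. Conventions

A 2-category is an $(\infty,2)$-category. A *multicategory* is an $\infty$-operad without nullary multimorphisms. A *base* is a semiadditive presentably symmetric monoidal category. We write $\mathbb F$ for the groupoid of finite sets, $\mathfrak S_n$ for the symmetric groups, and $\Sigma$ for suspension. Large functor categories are formed in a larger universe.

If $\mathcal A$ is presentable and $\mathcal C$ is compactly generated, then [HA, 4.8.1.17] gives
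$$\mathcal A\otimes\mathcal C\simeq\mathrm{Lex}\big((\mathcal C^\omega)^{\mathrm{op}},\mathcal A\big), \tag{2.1}$$
the category of functors preserving finite limits. The right adjoint of $f\otimes\mathcal C$ is postcomposition with the right adjoint of $f$. If $h$ preserves compact objects, the right adjoint of $\mathcal A\otimes h$ is precomposition with $h$.

### 2.2. Operads as monads

Fix a base $\mathcal V$. Let $\mathbb K=\mathbb K_{\mathcal V}$ be the 2-category of 2-functors from presentable commutative $\mathcal V$-algebras $\mathcal W$ to large categories. Put $U(\mathcal W)=\mathcal W$. More generally, put $U_{\mathcal M}(\mathcal W)=\mathcal W\otimes_{\mathcal V}\mathcal M$ for a dualisable $\mathcal V$-module $\mathcal M$.

**Lemma 2.2.1.** *There is an equivalence*
$$\mathbb K(U_{\mathcal M},U_{\mathcal N})\simeq\prod_{n\ge0}\mathrm{Fun}^L_{\mathcal V}(\mathcal M^{\otimes n},\mathcal N)^{h\mathfrak S_n},$$
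*under which $(A_n)$ corresponds to $Z\mapsto\bigoplus_nA_n(Z,\dots,Z)_{h\mathfrak S_n}$.*

*Proof.* The free commutative algebra $\coprod_n(\mathcal M^\vee)^{\otimes n}_{h\mathfrak S_n}$ corepresents $U_{\mathcal M}$. Apply the Yoneda lemma, and use that limits and colimits of presentable $\mathcal V$-modules over groupoids agree. The formula can be checked on the universal $Z$. There it says that taking orbits of an induced object returns that object. ∎

These are the functor symmetric sequences of [BB1]. In particular $\mathbb K(U^k,U)\simeq\mathrm{Fun}(\mathbb F^k,\mathcal V)$, and $\mathrm{End}(U)$ is the category of symmetric sequences with the composition product as defined in [BCN, Heu].

Call $A$ *positive* if $A_0=0$. For positive sequences,
$$(A\circ A')(I)=\bigoplus_{\pi}A(\pi)\otimes\bigotimes_{b\in\pi}A'(b), \tag{2.2}$$
where $\pi$ runs over the partitions of $I$. The same formula holds for general $\mathcal M$, with substitution of multilinear functors in place of $\otimes$.

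An *operad* is a monad on $U$, and a *cooperad* is a comonad on $U$. An operad with a set $I$ of colours is a monad on $U^I$. A monad or comonad $A$ on $U_{\mathcal M}$ is *reduced* if it is positive and its unit or counit identifies $A_1$ with the identity. We write $\mathrm{Op}(\mathcal V)$ and $\mathrm{Coop}(\mathcal V)$ for the categories of reduced operads and cooperads.

We use the following general facts.

- **(K1)** A 1-cell of $\mathbb K$ has a right adjoint if and only if its components do and the Beck–Chevalley maps for all $\mathcal W\to\mathcal W'$ are invertible [Ha, §4].
- **(K2)** Eilenberg–Moore objects $\mathrm{Alg}_T$ and $\mathrm{Coalg}_D$ exist in $\mathbb K$ and are computed componentwise. Lifts of a 1-cell to them are module and comodule structures on it. Maps $T\to T'$ of monads on $Y$ correspond to 1-cells $\mathrm{Alg}_{T'}\to\mathrm{Alg}_T$ over $Y$. Maps $D\to D'$ of comonads correspond to 1-cells $\mathrm{Coalg}_D\to\mathrm{Coalg}_{D'}$ over $Y$ [Hei, Corollary 1.2].
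- **(K3)** Let $g\colon X\to Y$ be a 1-cell. Suppose that a 2-cell $g\to Eg$ induces $\mathrm{Map}(E,A)\simeq\mathrm{Map}(g,Ag)$ for all $A\in\mathrm{End}(Y)$. Then $E$ is a comonad, written $\mathrm{coEnd}(g)$, and comonad maps $E\to D$ correspond to lifts of $g$ to $\mathrm{Coalg}_D$. This is dual to [HA, §4.7.1].

We write $F_T\dashv G_T$ for the free and forgetful 1-cells of a monad $T$. If $\ell$ is a left adjoint with comonad $C$, taking mates gives
$$\mathrm{Map}(t\ell,At\ell)\simeq\mathrm{Map}(tC,At) \tag{2.3}$$
for all composable $t$ and $A$. In particular $\mathrm{coEnd}(\ell)=C$.

### 2.3. Bar constructions

A reduced monad $T$ on $U_{\mathcal M}$ has a unique augmentation $T\to\mathrm{id}$. This gives an adjunction $\mathrm{cot}_T\dashv\mathrm{triv}_T$ in $\mathbb K$, where $\mathrm{cot}_TA=|T^\bullet A|$ is the object of derived indecomposables. We have $\mathrm{cot}_TF_T\simeq\mathrm{id}$.

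Put $BT=\mathrm{coEnd}(\mathrm{cot}_T)$. This is functorial in $T$ by extension of scalars. For operads it is the usual bar construction [BCN, §3.4 and Proposition 3.28].

**Theorem 2.3.1** (Ching [Ch]; see [Heu, Theorem 3.4]). *If $\mathcal V$ is stable, then $B\colon\mathrm{Op}(\mathcal V)\to\mathrm{Coop}(\mathcal V)$ is an equivalence.*

**Lemma 2.3.2.** *Let $\mathcal V$ be stable and let $T$ be a reduced monad on $U_{\mathcal M}$.*

1. *Let $N\in\mathbb K(U_{\mathcal M'},U_{\mathcal M})$ be a positive left $T$-module. The cofibre of $N_n\to(\mathrm{cot}_TN)_n$ has a natural finite filtration. Its layers are suspensions of finite sums of terms $L(N_{n_1},\dots,N_{n_r})$, where all $n_i<n$ and $L$ is a composite of terms of $T$.*
2. *For $n\ge2$, $(BT)_n$ has a natural finite filtration with first layer $\Sigma T_n$. For $p\ge2$, the $p$-th layer is the $p$-fold suspension of a finite sum of composites of at least $p$ terms $T_m$, with $2\le m<n$.*
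3. *A map $\varphi$ of reduced monads is invertible if $B\varphi$ is.*

*Proof.* By (2.2), $(T^pN)_n$ is a finite sum indexed by chains of partitions. The degenerate summands are those in which one of the $p$ levels of $T$ contains only unary terms. For $p\ge n$ all summands are degenerate. The skeletal filtration therefore gives (1). Taking $N=\mathrm{id}$ gives (2), and (3) follows from (2) by induction on $n$. ∎

**Running Example 2.3.3.** Let $\mathcal V$ be stable, and let $E$ be concentrated in one arity $n\ge2$. The free operad on $E$ satisfies $\mathrm{Fr}(E)\simeq\mathrm{id}\oplus E\circ\mathrm{Fr}(E)$. So there is a cofibre sequence of right modules $E\circ\mathrm{Fr}(E)\to\mathrm{Fr}(E)\to\mathrm{id}$. Hence $B\,\mathrm{Fr}(E)\simeq\mathrm{id}\oplus\Sigma E$.

We also need a form of the theorem of Basterra and Mandell [BM]; compare [Heu, Proposition 6.3].

**Lemma 2.3.4.** *Let $\mathcal A$ be presentable and either stable, or additive and compactly generated. Let $T=\bigoplus_{n\ge1}T_n(-,\dots,-)_{h\mathfrak S_n}$ be a monad on $\mathcal A$, with each $T_n$ cocontinuous in each variable and with unit factoring through $T_1$. If $\mathrm{id}\to T_1$ is invertible, then the free functor induces an equivalence $\mathrm{Sp}\otimes\mathcal A\to\mathrm{Sp}\otimes\mathrm{Alg}_T$. If $\mathcal A$ is stable, the converse holds.*

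*Proof.* The forgetful functor is conservative and preserves limits and filtered colimits. It therefore induces a monadic functor on spectrum objects, whose monad is the linearisation of $T$ [HA, §6.2.2]. The summands with $n\ge2$ are colimits of diagonals of functors reduced in two variables, so they linearise to zero [HA, §6.1.3]. The monad is thus the one induced by $T_1$. ∎

## 3. The Hadamard product of cooperads

In this section $\mathcal V$ is any base. Levelwise tensor products of operads and cooperads are well known; see [BCN, §3]. We need a universal property for them, so we construct them from it.

### 3.1. Symmetric sequences

For $k\ge1$, let $t\colon U^k\to U$ be the tensor product. For 1-cells $g_i\colon X_i\to U$, put $g_1\boxtimes\dots\boxtimes g_k=t\circ(g_1\times\dots\times g_k)$. If the $g_i$ are symmetric sequences $A_i$, this is the functor $(I_1,\dots,I_k)\mapsto\bigotimes_iA_i(I_i)$.

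Let $\Delta\colon\mathbb F\to\mathbb F^k$ be the diagonal. By Lemma 2.2.1, $At=\Delta_!A$. Explicitly,
$$(At)(I_1,\dots,I_k)=\bigoplus_{(I_1\cong I_j)_{j\ge2}}A(I_1).$$
The *identity component* of a 2-cell $N\to At$ is the map $\Delta^*N\to A$ obtained by evaluating at $(I,\dots,I)$ and projecting to the summand of the identity bijections.

**Lemma 3.1.1.** *Taking identity components gives $\mathrm{Map}(N,At)\simeq\mathrm{Map}(\Delta^*N,A)$.*

*Proof.* The fibres of $\Delta$ are finite sets and $\mathcal V$ is semiadditive, so $\Delta_!\simeq\Delta_*$. The projection above is the counit of $\Delta^*\dashv\Delta_*$. ∎

The unit of this adjunction gives a 2-cell
$$u\colon A_1\boxtimes\dots\boxtimes A_k\longrightarrow(A_1\otimes_H\dots\otimes_HA_k)\,t.$$
It is the diagonal map into the sum over bijections.

### 3.2. The multicategory of cooperads

Since $U$ is a commutative monoid in $\mathbb K$, the slice category $\mathbb K_{/U}$ is symmetric monoidal under $\boxtimes$ [HA, §2.2.2]. Let $\mathcal D$ be its full subcategory of objects $g_1\boxtimes\dots\boxtimes g_k$, where $k\ge1$ and each $g_i$ is a left adjoint with reduced comonad. It is closed under $\boxtimes$. By (K2), $D\mapsto\mathrm{Coalg}_D$ embeds $\mathrm{Coop}(\mathcal V)$ in $\mathcal D$.

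**Definition 3.2.1.** A *multimorphism of cooperads* $C_1,\dots,C_k\to D$ is a 1-cell $\prod_i\mathrm{Coalg}_{C_i}\to\mathrm{Coalg}_D$ lifting $t$.

**Proposition 3.2.2.** *This multicategory is representable, so $\mathrm{Coop}(\mathcal V)$ is non-unital symmetric monoidal. Its tensor product is $\otimes_H$ on underlying sequences. The inclusion into $\mathcal D$ has a non-unital symmetric monoidal left adjoint $\mathrm{coEnd}$.*

*Proof.* Let $g=g_1\boxtimes\dots\boxtimes g_k$, where $g_i$ has comonad $C_i$. By (2.3) and Lemma 3.1.1,
$$\mathrm{Map}(g,Ag)\simeq\mathrm{Map}(C_1\boxtimes\dots\boxtimes C_k,At)\simeq\mathrm{Map}(C_1\otimes_H\dots\otimes_HC_k,A).$$
So $\mathrm{coEnd}(g)$ exists, and its coaction on $g$ is the mate of $u$. Its counit is the product of the counits, so it is reduced. By (K3) it defines a left adjoint to the inclusion.

Let $\eta\colon g\to\mathrm{Coalg}_{\mathrm{coEnd}(g)}$ be the unit, and let $h\in\mathcal D$. On underlying sequences, $\mathrm{coEnd}(\eta\boxtimes h)$ is the identity component of a composite of two instances of $u$. This is the identity of the Hadamard product of all the comonads involved. Hence the localisation is compatible with $\boxtimes$, and [HA, 2.2.1.9] applies. ∎

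**Remark 3.2.3.** A map of bases $\mathcal V\to\mathcal V_1$ gives a restriction $\mathbb K_{\mathcal V}\to\mathbb K_{\mathcal V_1}$. It preserves products, adjunctions, Eilenberg–Moore objects and $u$. So $B$ and $\otimes_H$ commute with change of base.

### 3.3. The unit

**Lemma 3.3.1.** *The product $\otimes_H$ of cooperads is induced by an oplax monoidal structure on $\otimes_H\colon\mathrm{End}(U)^2\to\mathrm{End}(U)$. For positive sequences, the structure map*
$$(A\circ A')\otimes_H(C\circ C')\to(A\otimes_HC)\circ(A'\otimes_HC')$$
*is the projection from the sum over pairs of partitions $(\pi,\pi')$ to the summands with $\pi=\pi'$.*

*Proof.* Consider $t\colon U^2\to U$ as an object of the 2-category of arrows of $\mathbb K$ and lax squares. Its endomorphisms form the monoidal category $\mathcal E$ of triples $(S,S',tS\to S't)$. For each $X\in\mathbb K$, this acts on the category of triples $(f\colon X\to U^2,\ f'\colon X\to U,\ tf\to f')$.

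Projection to first entries preserves the monoidal structure and the action. By Lemma 3.1.1, the two projections have left adjoints
$$S\mapsto(S,\Delta^*(tS),\mathrm{unit}),\qquad f\mapsto(f,tf,\mathrm{id}).$$
These left adjoints are oplax compatible with the monoidal structure and the action, by the dual of [HA, 7.3.2.7].

Thus $H(S)=\Delta^*(tS)$ is oplax monoidal, and $f\mapsto tf$ takes $S$-comodules to $H(S)$-comodules, naturally in $X$ and in the comonad $S$. For $S=C\times D$ this is a natural multimorphism $C,D\to H(C\times D)$ whose coaction is given by $u$. It is therefore universal.

The structure map is the identity component of a composite of two instances of $u$. That composite sends the summand $(\pi,\pi')$ diagonally to the summands indexed by the bijections carrying $\pi$ to $\pi'$. The identity is such a bijection exactly when $\pi=\pi'$. ∎

**Proposition 3.3.2.** *The category $\mathrm{Coop}(\mathcal V)$ is symmetric monoidal under $\otimes_H$, with unit the commutative cooperad $J$.*

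*Proof.* First let $\mathcal V$ be the initial base, that of commutative monoids in spaces. Put $J(I)=\mathbf 1$ for non-empty $I$. For a finite set $S$ we have $\mathrm{Map}(\mathbf 1,\bigoplus_S\mathbf 1)\simeq\mathbb F^S$, and the component of the diagonal is contractible.

By (2.2), the diagonal maps therefore form contractible components of the spaces $\mathrm{Map}(J,J^{\circ p})$ for $p\ge0$. These components are closed under substitution. So $J$ has a unique cooperad structure with diagonal structure maps, which is the commutative cooperad. By Lemma 3.3.1, $J\otimes_HJ$ also has diagonal structure maps, so $J\otimes_HJ\simeq J$. By Remark 3.2.3 this holds over every base.

On positive sequences, the oplax monoidal functor $J\otimes_H-$ has the identity as underlying functor. Its structure maps are invertible by Lemma 3.3.1. It therefore induces an autoequivalence of $\mathrm{Coop}(\mathcal V)$. This autoequivalence is equivalent to its own square, and hence to the identity. So $J$ is a quasi-unit, which suffices by [HA, 5.4.4.7]. ∎

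## 4. The commuting tensor product of operads

From now on $\mathcal V$ is a stable base.

### 4.1. The multicategory of operads and commuting multimorphisms

**Definition 4.1.1.** Let $P_1,\dots,P_k,R$ be reduced operads, with $k\ge1$. A *commuting multimorphism* $P_1,\dots,P_k\to R$ is a 1-cell
$$\Phi\colon\mathrm{Alg}_{P_1}\times\dots\times\mathrm{Alg}_{P_k}\to\mathrm{Alg}_R$$
whose components are cocontinuous in each variable, together with an equivalence $\mathrm{cot}_R\Phi\simeq\mathrm{cot}_{P_1}\boxtimes\dots\boxtimes\mathrm{cot}_{P_k}$.

These form a submulticategory $\mathrm{CMult}(\mathcal V)$ of $\mathcal D$.

To explain the name, note that $\Phi$ induces a cocontinuous functor $\bigotimes_i\mathrm{Alg}_{P_i}(\mathcal W)\to\mathrm{Alg}_R(\mathcal W)$. Its right adjoint turns an $R$-algebra into a family of commuting $P_i$-algebra structures.

### 4.2. Representability

Fix $P_1,\dots,P_k$. Put $X=\prod_i\mathrm{Alg}_{P_i}$, with free and forgetful 1-cells $F\dashv G$. Let $\mathcal H\subseteq\mathbb K(X,U)$ consist of the 1-cells whose components preserve sifted colimits and the zero object.

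The functor $\Theta\mapsto\Theta F$ takes $\mathcal H$ to the positive part of $\mathrm{Fun}(\mathbb F^k,\mathcal V)$. It preserves colimits and has the left adjoint $N\mapsto NG$. It is conservative, since every algebra is a geometric realisation of free ones. So it is monadic, $\mathcal H$ is stable and presentable, and limits in $\mathcal H$ are computed on the underlying sequences $\Theta F$.

The next result is a several-variable form of pronilpotent Koszul duality; compare [FG, §4.1] and [Heu, Theorem 14.17].

**Lemma 4.2.1.** *For a reduced operad $R$, the functor $\mathrm{cot}_R\colon\mathrm{LMod}_R(\mathcal H)\to\mathcal H$ is comonadic.*

*Proof.* It has the right adjoint $\mathrm{triv}_R$. It is conservative by Lemma 2.3.2(1) and induction on total arity. By the Barr–Beck–Lurie theorem, it remains to show that it preserves the limit of a cosimplicial module $N^\bullet$ for which $\mathrm{cot}_RN^\bullet$ is split. Coaugment $N^\bullet$ by its limit.

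Let $\mathcal G$ be the thick subcategory of coaugmented cosimplicial objects of $\mathcal V$ generated by the split ones. Its objects are limit diagrams, and it contains the constant diagrams. It is closed under levelwise tensor products, because the split objects are.

For $I\in\mathbb F^k$, we prove by induction on total cardinality that the coaugmented objects $N^\bullet(I)$ and $(\mathrm{cot}_RN^\bullet)(I)$ lie in $\mathcal G$. The cofibre of the map between them lies in $\mathcal G$, by Lemma 2.3.2(1) and the inductive hypothesis. Since $N^\bullet(I)$ is a limit diagram, so is $(\mathrm{cot}_RN^\bullet)(I)$. The latter is then the limit cone of a split cosimplicial object, so it is split. Hence both objects lie in $\mathcal G$. In particular, $\mathrm{cot}_RN^\bullet$ is a limit diagram. ∎

**Proposition 4.2.2.** *The functor $\mathrm{coEnd}$ identifies the space of commuting multimorphisms $P_1,\dots,P_k\to R$ with*
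$$\mathrm{Map}_{\mathrm{Coop}(\mathcal V)}(BP_1\otimes_H\dots\otimes_HBP_k,\;BR).$$
*Every commuting multimorphism satisfies $\Phi F\simeq F_Rt$.*

*Proof.* Put $g=\mathrm{cot}_{P_1}\boxtimes\dots\boxtimes\mathrm{cot}_{P_k}$, which lies in $\mathcal H$. By Proposition 3.2.2, the displayed space is the space of $BR$-comodule structures on $g$. By Lemma 4.2.1, it is the space of lifts of $g$ along $\mathrm{cot}_R$ to a 1-cell $\Phi$ preserving sifted colimits and zero. Commuting multimorphisms are lifts of this kind. We must prove the converse.

Apply this description with all $P_i$ trivial. It shows that the space of such lifts of $t$ is $\mathrm{Map}(B\,\mathrm{id},BR)$, which is contractible by Theorem 2.3.1. Both $\Phi F$ and $F_Rt$ are such lifts, so they are equivalent.

On free algebras, therefore, the maps comparing $\Phi$ with finite coproducts in one variable are invertible. Resolving all arguments by free algebras shows that they are always invertible. Since $\Phi$ also preserves sifted colimits, it is cocontinuous in each variable. ∎

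### 4.3. The closed monoidal structure

The *spectral Lie operad* over $\mathcal V$ is, as in [BH], the operad whose bar construction is $J$. The following proves Theorem B.

**Theorem 4.3.1.** *The multicategory $\mathrm{CMult}(\mathcal V)$ is representable and has underlying category $\mathrm{Op}(\mathcal V)$. Its tensor product $\circledast$ is part of a closed symmetric monoidal structure with the following properties.*

1. *The bar construction is a symmetric monoidal equivalence onto $(\mathrm{Coop}(\mathcal V),\otimes_H)$. The unit is the spectral Lie operad.*
2. *The internal hom satisfies $[P,R](n)\simeq\underline{\mathrm{Hom}}(BP(n),R(n))$.*
3. *For each $\mathcal W$, the functor $P\mapsto\mathrm{Alg}_P(\mathcal W)$ to presentable categories is non-unital lax symmetric monoidal.*

*Proof.* The functor $\mathrm{coEnd}$ restricts to a map of multicategories $\mathrm{CMult}(\mathcal V)\to\mathrm{Coop}(\mathcal V)$. It is fully faithful by Proposition 4.2.2 and essentially surjective by Theorem 2.3.1. Its composite with $P\mapsto\mathrm{cot}_P$ is the equivalence $B$, which identifies the underlying category with $\mathrm{Op}(\mathcal V)$. Propositions 3.2.2 and 3.3.2 now give representability and (1). Evaluating multimorphisms at $\mathcal W$ gives (3).

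Colimits of reduced cooperads are computed on underlying sequences in arities at least two. So $\circledast$ preserves colimits in each variable. Since $\mathrm{Op}(\mathcal V)$ is presentable, the structure is closed.

For (2), let $E$ be concentrated in arity $n\ge2$, and put $T=\mathrm{Fr}(E)\circledast P$. Then $BT\simeq\mathrm{id}\oplus\Sigma(E\otimes BP(n))$. By Lemma 2.3.2(2), $T(m)=0$ for $1<m<n$, and $T(n)\simeq E\otimes BP(n)$. The natural map
$$\mathrm{Fr}(E\otimes BP(n))\to\mathrm{Fr}(E)\circledast P \tag{4.1}$$
is thus invertible on bar constructions, and hence invertible. Mapping (4.1) into $R$ proves (2). ∎

**Running Example 4.3.2.** Let $\mathrm{Mag}$ be the free operad on one binary operation without symmetry. By (4.1), $\mathrm{Mag}\circledast\mathrm{Ass}$ is free on two such operations of degree one.

## 5. Algebras for the commuting tensor product

Let $\mathcal V'$ be a second base, assumed additive and compactly generated. Put $\mathcal M=\mathcal V\otimes\mathcal V'$. This is a stable base. It is dualisable as a $\mathcal V$-module, because $\mathrm{Sp}\otimes\mathcal V'$ is stable and compactly generated.

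We work in $\mathbb K=\mathbb K_{\mathcal V}$ and put $Y=U_{\mathcal M}$, so that $Y(\mathcal W)=\mathcal W\otimes\mathcal V'$. Categories are regarded as constant objects of $\mathbb K$.

### 5.1. Existence of an operad

**Proposition 5.1.1.** *Let $P$ be a $\mathcal V$-operad with colours $I$, and let $Q$ be a $\mathcal V'$-operad with colours $K$. Put*
$$X(\mathcal W)=\mathrm{Alg}_P(\mathcal W)\otimes\mathrm{Alg}_Q(\mathcal V').$$
*Then $F_P\otimes F_Q\colon Y^{I\times K}\to X$ has a monadic right adjoint in $\mathbb K$.*

*Proof.* The category $\mathcal C=\mathrm{Alg}_Q(\mathcal V')$ is compactly generated. Its compact objects are generated under finite colimits and retracts by the free algebras on compact objects. By (2.1), $X(\mathcal W)$ consists of the left exact functors $N\colon(\mathcal C^\omega)^{\mathrm{op}}\to\mathrm{Alg}_P(\mathcal W)$. The right adjoint of $F_P\otimes F_Q$ is
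$$N\mapsto G_P\circ N\circ F_Q. \tag{5.1}$$
It is conservative, by the description of $\mathcal C^\omega$.

The functor $G_P$ creates finite limits and sifted colimits, and these commute in the stable category $\mathcal W^I$. So sifted colimits in $X(\mathcal W)$ are computed pointwise, and (5.1) preserves them. Thus (5.1) is monadic.

It remains to check the condition in (K1). A map $f\colon\mathcal W\to\mathcal W'$ is exact, so the cocontinuous functor $\mathrm{Alg}_P(f)$ is also left exact. Its adjunction is therefore preserved by the 2-functor $\mathrm{Lex}((\mathcal C^\omega)^{\mathrm{op}},-)$. Hence $X(f)$ is postcomposition with $\mathrm{Alg}_P(f)$, and likewise $Y^{I\times K}(f)$ is postcomposition with $f$. The Beck–Chevalley map for (5.1) is then the equivalence $fG_P\simeq G_P\mathrm{Alg}_P(f)$, precomposed with $NF_Q$. ∎

If $\mathcal V'=\mathcal V$ is idempotent, then $Y\simeq U$. The resulting monad is then an operad with colours $I\times K$. This proves the first assertion of Theorem A.

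### 5.2. Transformations into multilinear functors

**Lemma 5.2.1.** *Let $H\colon(\mathcal V')^m\to\mathcal M$ preserve finite sums in each variable. Let $c\in\mathcal M$, and put*
$$\Theta(Z_1,\dots,Z_m)=c\otimes Z_1^{\otimes d_1}\otimes\dots\otimes Z_m^{\otimes d_m}.$$
*If some $d_j\ne1$, then $\mathrm{Nat}(\Theta,H)$ is contractible.*

*Proof.* Consider two functors, one constant in some variable and the other vanishing when that variable is zero. The spaces of transformations between them, in both directions, are contractible, because $0\in\mathcal V'$ is both initial and terminal. This settles the case $d_j=0$.

If $d_j\ge2$, then $\Theta$ is obtained by setting $Z'=Z''=Z_j$ in a functor $\Theta'$ that vanishes when $Z'=0$ or $Z''=0$. Direct sum is left adjoint to the diagonal, so
$$\mathrm{Nat}(\Theta,H)\simeq\mathrm{Nat}\big(\Theta',\,H(\dots,Z',\dots)\oplus H(\dots,Z'',\dots)\big).$$
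Each summand of the target is constant in $Z'$ or in $Z''$, so the first paragraph applies. ∎

Restriction along $\mathcal W\mapsto\mathcal W\otimes\mathcal V'$ is a 2-functor $\mathbb K_{\mathcal M}\to\mathbb K_{\mathcal V}$ that sends $U$ to $Y$. It sends a symmetric sequence $E$ over $\mathcal M$ to the endomorphism $E_Y$ with terms $E(m)\otimes Z_1\otimes\dots\otimes Z_m$. Let $s\colon U\times\mathcal V'\to Y$ be the external tensor product.

The next proposition says that $u$ remains universal when naturality in the base is required in only one variable.

**Proposition 5.2.2.** *Let $C$ and $D$ be positive symmetric sequences over $\mathcal V$ and $\mathcal V'$ respectively. Let $u'\colon s(C\times D)\to(C\otimes_HD)_Y\,s$ be the restriction of the 2-cell $u$ over $\mathcal M$. For every $A\in\mathrm{End}(Y)$, it induces an equivalence*
$$\mathrm{Map}\big((C\otimes_HD)_Y,A\big)\simeq\mathrm{Map}\big(s(C\times D),As\big).$$

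*Proof.* By Lemma 2.2.1,
$$\mathbb K(U\times\mathcal V',Y)\simeq\prod_m\mathrm{Fun}\big(B\mathfrak S_m,\mathrm{Fun}(\mathcal V',\mathcal M)\big).$$
The $m$-th term of $s(C\times D)$ is $Z\mapsto C(m)\otimes D(Z)$. The $m$-th term of $As$ is $Z\mapsto A_m(Z,\dots,Z)$. Here we regard $A_m$ as a functor $(\mathcal V')^m\to\mathcal M$ that is cocontinuous in each variable.

The map in question is therefore the product over $m$ of the $\mathfrak S_m$-homotopy fixed points of maps
$$\mathrm{Nat}\big(C(m)\otimes D(m)\otimes Z_1\otimes\dots\otimes Z_m,\ A_m\big)\to\mathrm{Nat}\big(C(m)\otimes D(Z),\ A_m(Z,\dots,Z)\big).$$
It suffices to show that each of these is an equivalence.

Direct sum is right adjoint to the diagonal. So the target is $\mathrm{Nat}(C(m)\otimes D(Z_1\oplus\dots\oplus Z_m),A_m)$, and the map is precomposition with the mate
$$C(m)\otimes D(Z_1\oplus\dots\oplus Z_m)\to C(m)\otimes D(m)\otimes Z_1\otimes\dots\otimes Z_m \tag{5.2}$$
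of $u'$.

The source of (5.2) splits according to the multidegree in the $Z_j$. Each summand of multidegree other than $(1,\dots,1)$ is a colimit of functors as in Lemma 5.2.1, so its space of maps to $A_m$ is contractible. On the remaining summand, (5.2) is the identity component of $u$ tensored with the $Z_j$. This is invertible. ∎

### 5.3. Identification of the operad

Let $P$ be a reduced $\mathcal V$-operad and $Q$ a reduced $\mathcal V'$-operad. Write $R=P\circledast Q$ for the tensor product of their base changes to $\mathcal M$. Base change followed by the universal commuting multimorphism gives a 1-cell $\mathrm{Alg}_P\times\mathrm{Alg}_Q(\mathcal V')\to\mathrm{Alg}_{R_Y}$ that is cocontinuous in each variable. It induces a 1-cell $\Psi$ on the tensor product.

**Theorem 5.3.1.** *For every commutative $\mathcal V$-algebra $\mathcal W$, the functor*
$$\Psi\colon\mathrm{Alg}_P(\mathcal W)\otimes\mathrm{Alg}_Q(\mathcal V')\to\mathrm{Alg}_{P\circledast Q}(\mathcal W\otimes\mathcal V')$$
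*is an equivalence, compatible with the free and forgetful functors.*

*Proof.* By Proposition 5.1.1, the source is $X=\mathrm{Alg}_T$ for a monad $T$ on $Y$, with $F_T=F_P\otimes F_Q$.

*Step 1: $\Psi$ comes from a map of monads.* Proposition 4.2.2 gives $\Psi F_T\simeq F_{R_Y}$. The components of $\Psi$ have right adjoints. The Beck–Chevalley maps for $F_T$ and $F_{R_Y}$ are invertible and $G_T$ is conservative, so those for $\Psi$ are invertible too. By (K1) and (K2), $\Psi$ is extension of scalars along a map $\varphi\colon T\to R_Y$.

*Step 2: $T$ is reduced.* The category $X(\mathcal V)$ is pointed, so $T(0)=0$ and $T$ is positive. By Lemma 2.3.4, $F_P$ and $F_Q$ become equivalences after tensoring with $\mathrm{Sp}$. Hence so does $F_T$. The converse in that lemma shows that $\mathrm{id}\to T_1$ is invertible. It follows that
$$\mathrm{cot}_T\simeq\mathrm{cot}_{R_Y}\Psi\simeq\mathrm{cot}_P\otimes\mathrm{cot}_Q.$$

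*Step 3: $B\varphi$ is invertible.* Put
$$g=s\circ(\mathrm{cot}_P\times\mathrm{cot}_Q)\colon\mathrm{Alg}_P\times\mathrm{Alg}_Q(\mathcal V')\to Y.$$
For a comonad $D$ on $Y$, consider the maps
$$\mathrm{Map}((BR)_Y,D)\xrightarrow{(B\varphi)^*}\mathrm{Map}(BT,D)\longrightarrow\{\text{lifts of }g\text{ to }\mathrm{Coalg}_D\}. \tag{5.3}$$
By (K3), the middle space consists of the lifts of $\mathrm{cot}_T$ to $\mathrm{Coalg}_D$. The second map restricts these along $\mathrm{Alg}_P\times\mathrm{Alg}_Q(\mathcal V')\to X$.

The forgetful functors of $\mathrm{Coalg}_D$ create colimits. So its transition functors are cocontinuous, every lift of $\mathrm{cot}_T$ is cocontinuous, and every lift of $g$ is cocontinuous in each variable. By the universal property of the tensor product of cocomplete categories, the second map in (5.3) is an equivalence.

The composite in (5.3) is induced by a coaction of $(BR)_Y=(BP\otimes_HBQ)_Y$ on $g$. By construction of the universal multimorphism, this coaction is the mate of $u'$. By (2.3) and Proposition 5.2.2, it exhibits $(BR)_Y$ as $\mathrm{coEnd}(g)$. So the composite is an equivalence by (K3). Hence $(B\varphi)^*$ is an equivalence for all $D$, and $B\varphi$ is invertible.

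By Lemma 2.3.2(3), $\varphi$ is invertible. Therefore so is $\Psi$. ∎

Taking $\mathcal V'=\mathcal V$ idempotent completes the proof of Theorem A. In that case the lax structure of Theorem 4.3.1(3) is strong at $\mathcal W=\mathcal V$.

For connective algebras we obtain exactly the homotopical form of Freyd's tensor product.

**Corollary 5.3.2.** *Let $k$ be the sphere spectrum or $\mathbb Q$, and let $P,Q$ be reduced operads in connective $k$-modules. Connective $(P\circledast Q)$-algebras are equivalent to product-preserving functors from the Lawvere theory of $Q$ to connective $P$-algebras.*

*Proof.* Take $\mathcal W=\mathcal V=\mathrm{Mod}_k$ and $\mathcal V'=\mathrm{Mod}_k^{\ge0}$, so that $\mathcal M\simeq\mathcal V$. The category $\mathrm{Alg}_Q(\mathcal V')$ is the sifted cocompletion of the category $\mathcal T$ of free algebras on finite sets. The theorem therefore identifies $\mathrm{Alg}_{P\circledast Q}(\mathcal V)$ with the product-preserving functors $\mathcal T^{\mathrm{op}}\to\mathrm{Alg}_P(\mathcal V)$. By (5.1), the underlying module of such a functor is its value at the free algebra on one generator. This is connective if and only if all its values are. ∎

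## 6. The commuting tensor product of bimodules

### 6.1. Bimodules and their multimorphisms

For reduced operads $P$ and $P'$, a *bimodule* $M\colon P\rightsquigarrow P'$ is a 1-cell $\mathrm{Alg}_P\to\mathrm{Alg}_{P'}$ preserving sifted colimits and zero. By the monadicity in §4.2, this is the same as a $(P',P)$-bimodule structure on the positive sequence $G_{P'}MF_P$. Composition is the relative composition product. The free bimodule on a positive sequence $x$ is $F_{P'}xG_P$. Put $BM=\mathrm{cot}_{P'}\,M\,\mathrm{triv}_P$.

Let $M\colon P\rightsquigarrow P'$ and $N\colon Q\rightsquigarrow Q'$ be bimodules. Let $\Phi$ and $\Phi'$ be the universal multimorphisms into $R=P\circledast Q$ and $R'=P'\circledast Q'$. A *bimodule multimorphism* from $M,N$ to $L\colon R\rightsquigarrow R'$ is a 2-cell $\Phi'(M\times N)\to L\Phi$.

### 6.2. Representability and interchange

**Theorem 6.2.1.** *There is a universal bimodule multimorphism $M,N\to M\circledast N$. It has the following properties.*

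1. *The product of the free bimodules on $x$ and $y$ is free on $x\otimes_Hy$.*
2. *There is an equivalence of sequences $B(M\circledast N)\simeq BM\otimes_HBN$.*
3. *The canonical map $\mathrm{id}_P\circledast\mathrm{id}_Q\to\mathrm{id}_R$ is invertible.*
4. *There are natural interchange maps $(M'M)\circledast(N'N)\to(M'\circledast N')(M\circledast N)$.*

*Proof.* Since $\Phi F\simeq F_Rt$, the functor $L\mapsto L\Phi$ to $\mathrm{LMod}_{R'}(\mathcal H)$ is $\Delta_!\simeq\Delta_*$ on underlying sequences. So it preserves limits and sifted colimits, and it has a left adjoint. Define $M\circledast N$ by applying this adjoint to $\Phi'(M\times N)$.

For free bimodules, $\Phi'(M\times N)\simeq F_{R'}(x\boxtimes y)G$. Maps from this to $L\Phi$ are maps $x\boxtimes y\to G_{R'}LF_Rt$. Lemma 3.1.1 gives (1).

Let $A$ be positive, and put $L_A=\mathrm{triv}_{R'}A\,\mathrm{cot}_R$. Taking mates gives $\mathrm{Map}(L,L_A)\simeq\mathrm{Map}(BL,A)$. Together with Definition 4.1.1, it also gives
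$$\mathrm{Map}\big(\Phi'(M\times N),L_A\Phi\big)\simeq\mathrm{Map}(BM\boxtimes BN,At).$$
Lemma 3.1.1 gives (2).

Under (2), the functor $B$ takes the map in (3) to the equivalence $\mathrm{coEnd}(\Phi)$. It remains to see that $B$ is conservative on bimodules. Postcomposition with $\mathrm{cot}$ is conservative by Lemma 4.2.1. Precomposition with $\mathrm{triv}$ is exact on the stable category $\mathcal H$ for $R$, and it preserves the lowest non-zero term of the underlying sequence. So it is conservative too.

Finally, the composite
$$\Phi''(M'M\times N'N)\to(M'\circledast N')\Phi'(M\times N)\to(M'\circledast N')(M\circledast N)\Phi$$
is a bimodule multimorphism, and it induces (4). ∎

Part (1) is the stable counterpart of the formula for free bimodules in [DH, GGV], where the arithmetic product appears. We do not assemble these data into an oplax monoidal double $\infty$-category here.

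## 7. Applications

### 7.1. A stable Eckmann–Hilton theorem

The first application explains why the strict tensor product of linear theories is trivial. It is an analogue of the theorem of Schlank and Yanovski [SY] for operads in spaces.

**Proposition 7.1.1.** *Let $P,Q$ be reduced operads in modules over a connective $\mathbb E_\infty$-ring. Then $(P\circledast Q)(2)\simeq\Sigma P(2)\otimes Q(2)$. Suppose that, in arities at least two, $P$ is $a$-connective and $Q$ is $b$-connective, with $a,b\ge0$. Then $P\circledast Q$ is $(a+b+1)$-connective in those arities.*

*Proof.* Put $R=P\circledast Q$. The first claim follows from $BR(2)=\Sigma R(2)$. By Lemma 2.3.2(2), $BP(n)$ is $(a+1)$-connective and $BQ(n)$ is $(b+1)$-connective for $n\ge2$. So $BR(n)$ is $c$-connective, where $c=a+b+2$.

Suppose that $R(m)$ is $(c-1)$-connective for $2\le m<n$. By the same lemma, the cofibre of $\Sigma R(n)\to BR(n)$ is $2c$-connective. Hence $R(n)$ is $(c-1)$-connective. ∎

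### 7.2. Manin products

Let $k$ be a field of characteristic zero. Reduced operads in $\mathrm{Mod}_k$ are modelled by dg operads, and $B$ by the classical bar construction [BCN, §4]. We recall some facts from [GK, LV, Va].

Let $O$ be a reduced operad in finite-dimensional vector spaces. Its Ginzburg–Kapranov dual is the cobar construction $\mathbf D(O)=\Omega(\Lambda O^\vee)$, which lies in non-negative degrees. Let $qO$ be the quadratic operad generated by $O(2)$, subject to the relations that hold in $O(3)$. Then $H_0\mathbf D(O)=(qO)^!$. The higher homology vanishes if and only if $O$ is binary quadratic and Koszul.

For binary quadratic $P$ and $Q$, the black product is $P\bullet Q=\big(q(P^!\otimes_HQ^!)\big)^!$. Theorem C therefore follows from the next result.

**Theorem 7.2.1.** *If $P$ and $Q$ are finitely generated binary Koszul operads, then*
$$P\circledast Q\simeq\Lambda\mathbf D(P^!\otimes_HQ^!).$$

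*Proof.* Koszulness gives $H_*BP=\Lambda(P^!)^\vee$, and likewise for $Q$. Let $C$ be the classical bar construction of a dg model of $P\circledast Q$. By Theorem 4.3.1 and Lemma 3.3.1, there is an isomorphism of cooperads
$$H_*C\cong\Lambda^2(P^!\otimes_HQ^!)^\vee.$$

In arity $n$ this lies in degree $2(n-1)$, and these degrees add under partial composition. So the truncations $\tau_{\le2(n-1)}C(n)$ form a quotient cooperad $C'$ of $C$, which contains $H_*C$ as a subcooperad. The maps $C\to C'\leftarrow H_*C$ are quasi-isomorphisms. The cobar construction preserves quasi-isomorphisms of reduced cooperads and commutes with $\Lambda$. The result follows. ∎

Operadic suspension does not change the category of algebras, so Theorem A gives concrete descriptions of commuting structures. All algebras below are non-unital.

**Corollary 7.2.2.** *For dg algebras over $\mathbb Q$ there are equivalences*
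$$\mathrm{Alg}_{\mathrm{PreLie}}\otimes\mathrm{Alg}_{\mathrm{Ass}}\simeq\mathrm{Alg}_{\mathrm{Dend}},\qquad\mathrm{Alg}_{\mathrm{PreLie}}\otimes\mathrm{Alg}_{\mathrm{Com}}\simeq\mathrm{Alg}_{\mathrm{Zinb}},$$
*which shift underlying complexes by one.*

*Proof.* We have $\mathrm{PreLie}^!=\mathrm{Perm}$. The operads $\mathrm{Perm}\otimes_H\mathrm{Ass}$ and $\mathrm{Perm}\otimes_H\mathrm{Lie}$ are the diassociative and Leibniz operads. They are Koszul, with the dendriform and Zinbiel operads as duals [LV, Va]. Apply Theorems 7.2.1 and A. ∎

The commuting tensor product can contain much more than the black product, as the most classical case shows.

**Example 7.2.3.** The operad $\mathrm{Ass}\otimes_H\mathrm{Ass}$ is the symmetrisation of the non-symmetric operad of permutations under substitution. Call a permutation *simple* if it maps no proper interval with more than one element onto an interval. By the substitution decomposition [AA], this operad is the coproduct of two associative operads and the free operad on the simple permutations of length at least four.

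Up to quasi-isomorphism, $\mathbf D$ takes coproducts to products of reduced operads, and free operads to square-zero ones. So, after a shift, a rational associative algebra object in associative dg algebras is a homotopy algebra for the following structure:

- two associative products, whose mixed composites vanish;
- for each simple permutation of length $n\ge4$, an $n$-ary operation of degree $n-2$, all of whose non-trivial composites vanish.

The black product $\mathrm{Ass}\bullet\mathrm{Ass}$ records only the two products. The strict tensor product of theories records none of these operations.

## References

[AA] M. H. Albert and M. D. Atkinson, *Simple permutations and pattern restricted permutations*, Discrete Math. 300 (2005).

[BB1] M. Blans and T. Blom, *On the chain rule in Goodwillie calculus*, arXiv:2410.20504.

[BB2] M. Blans and T. Blom, *The product rule in Goodwillie calculus*, arXiv:2608.25682.

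[BCN] L. Brantner, R. Campos and J. Nuiten, *PD operads and explicit partition Lie algebras*, arXiv:2104.03870.

[BD] M. Bremner and V. Dotsenko, *Boardman–Vogt tensor products of absolutely free operads*, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).

[BH] M. Blans and G. Heuts, *A characterization of the spectral Lie operad*, arXiv:2606.17313.

[BM] M. Basterra and M. A. Mandell, *Homology and cohomology of $E_\infty$ ring spectra*, Math. Z. 249 (2005).

[BV] J. M. Boardman and R. M. Vogt, *Homotopy invariant algebraic structures on topological spaces*, Lecture Notes in Math. 347, Springer, 1973.

[Ch] M. Ching, *Bar-cobar duality for operads in stable homotopy theory*, J. Topol. 5 (2012).

[DH] W. Dwyer and K. Hess, *The Boardman–Vogt tensor product of operadic bimodules*, arXiv:1302.3711.

[FG] J. Francis and D. Gaitsgory, *Chiral Koszul duality*, Selecta Math. 18 (2012).

[Fr] P. Freyd, *Algebra valued functors in general and tensor products in particular*, Colloq. Math. 14 (1966).

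[GGV] N. Gambino, R. Garner and C. Vasilakopoulou, *A unified treatment of commuting tensor products of categories, operads, symmetric multicategories and their bimodules*, arXiv preprint, November 2025.

[GK] V. Ginzburg and M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994); erratum, 80 (1995).

[HA] J. Lurie, *Higher Algebra*, 2017.

[Ha] R. Haugseng, *On lax transformations, adjunctions, and monads in $(\infty,2)$-categories*, arXiv:2002.01037.

[Hei] H. Heine, *A duality between monads and monadic morphisms*, arXiv:1712.00555.

[Heu] G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv:2408.06173.

[LV] J.-L. Loday and B. Vallette, *Algebraic Operads*, Springer, 2012.

[RN] D. Robert-Nicoud, *Deformation theory with homotopy algebra structures on tensor products*, Doc. Math. 23 (2018).

[SY] T. Schlank and L. Yanovski, *The $\infty$-categorical Eckmann–Hilton argument*, Algebr. Geom. Topol. 19 (2019).

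[Va] B. Vallette, *Manin products, Koszul duality, Loday algebras and Deligne conjecture*, J. Reine Angew. Math. 620 (2008).
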